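\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dP}{d_{\mathbf{P}}}
\newcommand{\tP}{\tau_{\mathbf{P}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title{Large volume fibered knots with prescribed Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every monic Alexander polynomial of degree at least four belongs to hyperbolic fibered knots in the 3-sphere of arbitrarily large volume. This answers a question of Stoimenow. In fact the polynomial and the volume can be prescribed independently, the volume up to a factor that depends only on the degree.
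\end{abstract}

\maketitle

\section{Introduction}
The Alexander polynomial of a fibered knot of genus $g$ is monic of degree $2g$. Burde proved in \cite{Burde} that every monic Alexander polynomial comes from a fibered knot in $S^3$, and Morton \cite{Morton} found infinitely many such knots for each polynomial of degree at least four. For knots that need not be fibered, the polynomial is known to place no upper bound on hyperbolic volume. Kalfagianni \cite{Kal} showed this for the trivial polynomial. Stoimenow \cite[Theorem 8.2]{Sto} showed it for every polynomial of degree $2g\geq 4$, using knots of genus $g$. In the remarks following that theorem he asked whether the two kinds of result can be combined.

\begin{question}\label{qn}
Is every monic Alexander polynomial of degree at least four realized by hyperbolic fibered knots of arbitrarily large volume?
\end{question}

At the time it was not known whether fibered knots of a fixed genus can have unbounded volume at all. This was established by Baker, Futer, Purcell, and Schleimer \cite{BFPS} for $S^3$, and by Oakley \cite{Oakley} for all closed oriented 3-manifolds and large genus. Building on examples of Misev \cite{Misev}, the authors of \cite{BFPS} also arranged for their knots to have the Seifert form of the torus knot $T(2,2g+1)$. That answers question \ref{qn} for one polynomial in each degree. We answer it for all polynomials, with constants that do not depend on the polynomial.

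\begin{theorem}\label{mainthm}
For each $g\geq 2$ there is a constant $C_g$ with the following property. Let $\Delta$ be a monic Alexander polynomial of degree $2g$ and let $V\geq C_g$. Then there is a hyperbolic fibered knot $K\subseteq S^3$ with Alexander polynomial $\Delta$ such that
\[V\leq \vol(S^3-K)\leq C_gV.\]
The longitudinal surgery on $K$ is also hyperbolic, with volume in the same range. For fixed $\Delta$, these knots can be chosen to have a common Seifert form.
\end{theorem}

The restriction on $g$ is needed, because the only fibered knots of genus at most one in $S^3$ are the unknot, the trefoils, and the figure-eight knot (see \cite{BZ}). We do not claim that every unimodular Seifert form occurs in theorem \ref{mainthm}. We can, however, keep the Seifert form of any fiber surface that splits off a Hopf band.

\begin{theorem}\label{seifertthm}
Let $M$ be an oriented integer homology sphere. Let $K_0\subseteq M$ be a fibered knot of genus $g\geq 2$ whose fiber is obtained by plumbing a Hopf band to a fiber surface $S$. For every sufficiently large $V$, a Hopf band of the same sign can be plumbed to $S$ so that the boundary $K$ of the resulting fiber is hyperbolic, has the Seifert form of $K_0$, and satisfies
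\[V\leq \vol(M-K)\leq C_gV.\]
The longitudinal surgery on $K$ is also hyperbolic, with volume in the same range.
\end{theorem}

This extends the result of \cite{BFPS} on $T(2,2g+1)$ to all torus knots and algebraic knots of genus at least two, and more generally as follows.

\begin{corollary}\label{positive}
Every positive braid knot of genus at least two shares its Seifert form with strongly quasipositive hyperbolic fibered knots of arbitrarily large volume.
\end{corollary}

\subsection{Outline of the proof}
The idea that we take from \cite{Oakley}, and that goes back to \cite{BFPS}, is to conjugate a stabilization by a high power of a partial pseudo-Anosov. The ambient manifold does not notice the conjugation, but the monodromy acquires large subsurface projections, and the theorems of Masur--Minsky and Brock turn these into volume. In those papers the stabilization is performed on a braid and lifted to a branched cover. We perform it directly on the fiber. This lets us begin with any fiber surface, and lets us conjugate by products of separating Dehn twists, which do not affect the Seifert form.

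In section \ref{sec3} we build a starting knot for each polynomial. Hopf bands alone do not suffice for this, by work of Melvin and Morton \cite{MeMo}, so we plumb a chain of Hopf bands and twisted pairs of pants. In a fixed genus, only the exponents in the monodromy depend on the polynomial. This is the source of the uniform upper bound on volume.

In section \ref{sec4} we move the arc along which the last band is plumbed. Colin and Honda \cite{CH} showed that stabilizing along an arc which the monodromy displaces far in the curve graph produces a pseudo-Anosov, and Oakley \cite{Oakley} made the required distance explicit. We show that the volume is then at least a fixed multiple of the displacement. To make the displacement large independently of the starting monodromy, we follow the partial pseudo-Anosov with a high power of one separating twist. The exponent of this twist depends on the monodromy, but it does not enter the upper bound on volume.

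\section{Background}
We write $S_{g,b}$ for the compact oriented surface of genus $g$ with $b$ boundary components. A \textbf{curve} is an isotopy class of essential, non-peripheral simple closed curves, and a \textbf{multicurve} is a nonempty set of pairwise disjoint curves.

\subsection{Mapping Classes and Open Books}
Mapping classes fix the boundary pointwise and are composed as functions. A mapping class of a subsurface is extended to the whole surface by the identity. The Dehn twist about $\alpha$ is $T_\alpha$. By the Nielsen--Thurston classification, a mapping class of any of the surfaces in section \ref{sec4} is pseudo-Anosov exactly when no positive power of it fixes a curve. In that case the interior of its mapping torus is hyperbolic, by a theorem of Thurston. If two curves $\alpha$ and $\beta$ fill the surface, then $T_\alpha T_\beta^{-1}$ is pseudo-Anosov. See \cite{primer} for these facts.

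A fiber surface $S\subseteq M$ with monodromy $\varphi$ is the same thing as an \textbf{open book} $(S,\varphi)$ for $M$. The \textbf{variation}
\[\var\colon H_1(S,\partial S)\longrightarrow H_1(S),\qquad \var[\delta]=[\varphi(\delta)-\delta],\]
has cokernel $H_1(M)$ (see \cite{EO}). Its domain and range are free of the same rank, so it is an isomorphism when $M$ is an integer homology sphere.

In that case $S$ has a Seifert form $\theta$. Suppose that $\partial S$ is connected. If $A$, $J$, and $\Theta$ are the matrices of $\varphi_*$, of the intersection form, and of $\theta$, then with suitable conventions $\Theta-\Theta^T=J$ and $\Theta A=\Theta^T$ (see \cite{BZ}). Hence
\begin{equation}\label{seifert}
\Theta=J(I-A)^{-1},
\end{equation}
so the action of the monodromy on $H_1(S)$ determines the Seifert form. The normalized Alexander polynomial of $\partial S$ is $\det(t^{1/2}\Theta-t^{-1/2}\Theta^T)$. In terms of $z=t^{1/2}-t^{-1/2}$, the monic Alexander polynomials of degree $2g$ are exactly the polynomials
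\begin{equation}\label{conway}
1+a_1z^2+\cdots+a_gz^{2g},\qquad a_j\in\Z,\quad a_g=\pm1.
\end{equation}

Let $S_1\subseteq M$ and $S_2\subseteq S^3$ be fiber surfaces, and let $x_i\subseteq S_i$ be properly embedded arcs. Their \textbf{plumbing} is formed by identifying square neighborhoods of the arcs so that $x_1$ crosses $x_2$. It is a fiber surface in $M$, and its monodromy is the composition of the two monodromies \cite{Stallings, Gabai}. Its first homology is $H_1(S_1)\oplus H_1(S_2)$, and its Seifert form restricts to the given forms on the summands. For $u\in H_1(S_1)$ and $v\in H_1(S_2)$, we have
\begin{equation}\label{plumb}
\{\theta(u,v),\theta(v,u)\}=\{0,\ \pm(u\cdot x_1)(v\cdot x_2)\},
\end{equation}
where the dot denotes algebraic intersection number.

\begin{definition}
Let $(S,\varphi)$ be an open book, let $\gamma\subseteq S$ be a properly embedded arc, and let $\varepsilon=\pm1$. Form $S'$ by attaching a band to $S$ at the endpoints of $\gamma$, and let $\gamma'$ be the union of $\gamma$ with the core of the band. The \textbf{stabilization} along $\gamma$ with sign $\varepsilon$ is the open book $(S',T_{\gamma'}^{\varepsilon}\varphi)$.
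\end{definition}

This is the result of plumbing a Hopf band along $\gamma$. In particular, the ambient manifold is the same for every choice of $\gamma$.

\subsection{The Curve Graph}
The \textbf{curve graph} $\mathcal{C}(\Sigma)$ of a surface $\Sigma$ has a vertex for each curve and an edge of length one for each disjoint pair. Its metric is $d_\Sigma$. If $F$ is pseudo-Anosov, then there is $c>0$ such that $d_\Sigma(\alpha,F^n\alpha)\geq cn$ for all curves $\alpha$ and all $n\geq0$ \cite{MMI}.

Let $X\subseteq\Sigma$ be an essential subsurface other than a pair of pants, possibly an annulus. A multicurve \textbf{cuts} $X$ if its subsurface projection $\pi_X$, as defined in \cite[section 2]{MMII}, is nonempty. A multicurve that does not cut $X$ can be isotoped off $X$. For multicurves $\alpha$ and $\alpha'$ that cut $X$, set
\[d_X(\alpha,\alpha')=\diam\big(\pi_X(\alpha)\cup\pi_X(\alpha')\big).\]
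This satisfies the triangle inequality. If $X$ is an annulus with core $\beta$ we write $d_\beta$. If $\alpha$ and $\alpha'$ cross $\beta$, then $d_\beta(T_\beta^k\alpha,\alpha')\to\infty$ as $k\to\infty$. Subsurfaces $X$ and $Z$ \textbf{overlap} if $\partial X$ cuts $Z$ and $\partial Z$ cuts $X$.

\begin{theorem}\label{proj}
There is a constant $B=B(\Sigma)>0$ such that the following hold.
\begin{enumerate}[(a)]
\item \cite[Lemma 2.3]{MMII} The projection of a multicurve to $X$ has diameter at most $B$.
\item \textbf{(Bounded Geodesic Image Theorem} \cite[Theorem 3.1]{MMII}\textbf{)} If $X$ is a proper subsurface and $\alpha,\alpha'$ are curves with $d_X(\alpha,\alpha')>B$, then every geodesic from $\alpha$ to $\alpha'$ in $\mathcal{C}(\Sigma)$ has a vertex that does not cut $X$.
\item \textbf{(Behrstock Inequality} \cite[Theorem 4.3]{Behrstock}\textbf{)} Let $X$ and $Z$ overlap. If a multicurve $\alpha$ cuts $X$ and $d_X(\alpha,\partial Z)>B$, then $\alpha$ cuts $Z$ and $d_Z(\alpha,\partial X)\leq B$.
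\end{enumerate}
\end{theorem}

The assertion in (c) that $\alpha$ cuts $Z$ follows from (a), since otherwise $\alpha\cup\partial Z$ would be a multicurve.

\subsection{The Pants Graph}
The vertices of the \textbf{pants graph} of $\Sigma$ are the pants decompositions, and its edges are the elementary moves. We denote its metric by $\dP$. The \textbf{translation distance} of a mapping class $\psi$ is $\tP(\psi)=\min_Q\dP(Q,\psi Q)$. For every pants decomposition $P$, the triangle inequality gives
\begin{equation}\label{stable}
\limsup_{k\to\infty}\frac{\dP(P,\psi^kP)}{k}\leq\tP(\psi)\leq\dP(P,\psi P).
\end{equation}
It also gives $\dP(P,\psi_1\psi_2P)\leq\dP(P,\psi_1P)+\dP(P,\psi_2P)$. We need one half of the Masur--Minsky distance formula \cite[Theorem 6.12 and section 8]{MMII}, and the volume estimate of Brock \cite{Brock}.

\begin{theorem}\label{MM}
There are positive constants $M_0,e_0,e_1$, depending only on $\Sigma$, such that any two pants decompositions $P$ and $Q$ satisfy
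\[\sum d_X(P,Q)\leq e_0\,\dP(P,Q)+e_1.\]
The sum runs over the isotopy classes of non-annular subsurfaces $X$ with $d_X(P,Q)\geq M_0$. In particular, it has finitely many terms.
\end{theorem}

\begin{theorem}\label{brock}
There is $\kappa=\kappa(\Sigma)>1$ such that the mapping torus $N_\psi$ of any pseudo-Anosov $\psi\in\Mod(\Sigma)$ satisfies
\[\kappa^{-1}\tP(\psi)\leq\vol(N_\psi)\leq\kappa\,\tP(\psi).\]
\end{theorem}

\section{Plumbing Construction}\label{sec3}
In this section we realize each monic polynomial by a stabilization. Realization by some fibered knot is Burde's theorem \cite{Burde}, and a plumbing construction appears in \cite{Sto}. We give a proof because we need control of both the last band and the monodromy.

Let $R$ be a pair of pants with boundary components $a$, $b$, and $c$. Orient them so that $[c]=[a]+[b]$, and put $e=[c]$ and $f=[a]$. Choose disjoint arcs $x$ and $y$ in $R$, with $x$ running from $a$ to $b$ and $y$ running from $b$ to $c$. Then
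\begin{equation}\label{arcs}
e\cdot x=0,\qquad f\cdot x=\pm1,\qquad e\cdot y=\pm1,\qquad f\cdot y=0.
\end{equation}

\begin{lemma}\label{pants}
For each $m\in\Z$ there is an embedding of $R$ as a fiber surface in $S^3$ with
\[\theta(e,e)=0,\qquad\theta(e,f)=\theta(f,e)=1,\qquad\theta(f,f)=m.\]
Its monodromy is a product of powers of $T_a$, $T_b$, and $T_c$.
\end{lemma}

\begin{proof}
Embed $R$ as the boundary connected sum of two Hopf bands of opposite signs, with cores parallel to $a$ and $b$. Label the bands so that $\theta(a,a)=1$ and $\theta(b,b)=-1$. The cores are unlinked, so this embedding proves the lemma for $m=1$.

The curve $c$ is a connected sum of the two cores, so it is unknotted, and its surface framing is $\theta(e,e)=0$. We may therefore perform Stallings twists along it \cite{Stallings}. That is, $1/k$ surgery on a copy of $c$ in a nearby page returns $S^3$ and multiplies the monodromy by $T_c^{\pm k}$. The surgery adds $\pm k\,\theta(u,e)\theta(v,e)$ to $\theta(u,v)$. This leaves $\theta(e,e)$, $\theta(e,f)$, and $\theta(f,e)$ unchanged, and changes $\theta(f,f)$ to $1\pm k$.
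\end{proof}

\begin{proposition}\label{realize}
Let $g\geq2$ and $S=S_{g-1,2}$. There are simple closed curves $\eta_1,\dots,\eta_r$ on $S$, and an arc $\gamma$ joining the two components of $\partial S$, with the following property. For every monic Alexander polynomial $\Delta$ of degree $2g$ there is an open book
\[\big(S,\ T_{\eta_1}^{k_1}\cdots T_{\eta_r}^{k_r}\big)\]
for $S^3$ whose stabilization along $\gamma$, with a suitable sign, has a knot with Alexander polynomial $\Delta$ as its binding.
\end{proposition}

\begin{proof}
Write $\Delta$ in the form \eqref{conway}. For $1\leq j\leq g-1$, let $R_j$ be the fiber surface of lemma \ref{pants} with $m=m_j=(-1)^{j-1}a_j$. Denote its classes and arcs by $e_j,f_j,x_j,y_j$. Let $H_0$ and $H_g$ be Hopf bands whose cores $h_0$ and $h_g$ satisfy
\[\theta(h_0,h_0)=1,\qquad\theta(h_g,h_g)=s=(-1)^{g-1}a_g.\]
Plumb the surfaces $H_0,R_1,\dots,R_{g-1},H_g$ together in this order. We match the co-core of $H_0$ with $x_1$, each $y_j$ with $x_{j+1}$, and $y_{g-1}$ with the co-core of $H_g$. This is possible because $x_j$ and $y_j$ are disjoint. The result is a fiber surface $S'\subseteq S^3$ whose first homology has the ordered basis
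\[h_0,\ f_1,\ e_1,\ f_2,\ e_2,\ \dots,\ f_{g-1},\ e_{g-1},\ h_g.\]

By \eqref{plumb} and \eqref{arcs}, the matrix $t^{1/2}\Theta-t^{-1/2}\Theta^T$ is tridiagonal in this basis, with diagonal
\[z,\ m_1z,\ 0,\ m_2z,\ 0,\ \dots,\ m_{g-1}z,\ 0,\ sz.\]
The two off-diagonal entries joining $f_j$ to $e_j$ have product $z^2$. Every other pair of opposite entries next to the diagonal comes from a plumbing and has product $-1$.

Let $p_j$ and $q_j$ be the leading principal minors ending at $f_j$ and $e_j$ respectively, and set $p_0=1$ and $q_0=z$. Expanding along the last row gives
\[p_j=m_jz\,q_{j-1}+p_{j-1},\qquad q_j=-z^2q_{j-1}.\]
Thus $q_j=(-1)^jz^{2j+1}$ and $p_j=1+a_1z^2+\cdots+a_jz^{2j}$. The full determinant is
\[sz\,q_{g-1}+p_{g-1}=1+a_1z^2+\cdots+a_gz^{2g}=\Delta.\]

Setting $t=1$ shows that the intersection form of $S'$ is unimodular. So $\partial S'$ is a knot, of genus $g$ and with Alexander polynomial $\Delta$. Let $S$ be the plumbing of $H_0,R_1,\dots,R_{g-1}$ and let $\gamma=y_{g-1}$. Attaching a band at the endpoints of $\gamma$ makes the boundary connected. Hence $S\cong S_{g-1,2}$, and $\gamma$ joins its two boundary components.

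Finally, the monodromy of $S$ is a product of powers of the twists about $h_0$ and the boundary curves of the $R_j$. The abstract surface $S$, these curves, their order in the product, and the arc $\gamma$ do not depend on $\Delta$.
\end{proof}

\section{Hyperbolicity and Volume}\label{sec4}
Throughout this section $g\geq2$ and $S=S_{g-1,2}$. By a \textbf{spanning arc} we mean a properly embedded arc $\delta\subseteq S$ that joins the two boundary components. A regular neighborhood of $\delta\cup\partial S$ is a pair of pants, and we denote its third boundary component by $\overline{\delta}$. The curve $\overline{\delta}$ bounds a subsurface of genus $g-1\geq1$ on its other side, so it is essential and null-homologous. Stabilizing along $\delta$ gives a page $S'\cong S_{g,1}$.

\subsection{Volume from displacement}
Fix $\varphi\in\Mod(S)$, a spanning arc $\delta$, and a sign $\varepsilon$. Put
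\[D=d_S\big(\overline{\delta},\varphi(\overline{\delta})\big),\qquad\psi=T_{\delta'}^{\varepsilon}\varphi.\]
Let $\Sigma$ be either $S'$ or the closed surface obtained by capping $S'$ with a disk, and regard $\psi$ as a mapping class of $\Sigma$. In the first case its mapping torus is the exterior of the binding. In the second it is the longitudinal surgery on the binding. We treat the two cases together, and take the constants of theorems \ref{proj}, \ref{MM}, and \ref{brock} large enough to serve for $S$ and for both choices of $\Sigma$.

Let $Y_0\subseteq\Sigma$ be $S$, pushed into the interior, and let $Y_j=\psi^j(Y_0)$ for $j\in\Z$. The complement of $Y_0$ is a pair of pants or an annulus. Therefore every curve on $\Sigma$ either cuts $Y_0$ or is a component of $\partial Y_0$.

\begin{lemma}\label{adjacent}
Each component of $\partial Y_0$ cuts $Y_1$. For every $j$ the subsurfaces $Y_j$ and $Y_{j+1}$ overlap, and
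\[d_{Y_j}(\partial Y_{j-1},\partial Y_{j+1})=D.\]
\end{lemma}

\begin{proof}
Let $c$ be a component of $\partial Y_0$, pushed slightly outside $Y_0$. It meets $\delta'$ once, so $T_{\delta'}^{\pm1}(c)$ is obtained from $c\cup\delta'$ by resolving that crossing. The resulting curve meets $Y_0$ in the single arc $\delta$. It crosses each component of $\partial Y_0$ once, so it is in minimal position. Hence its projection to $Y_0$ is $\overline{\delta}$.

Since $\varphi$ preserves $Y_0$ and its boundary components, we have
\[\pi_{Y_0}(\psi c)=\{\overline{\delta}\},\qquad\pi_{Y_0}(\psi^{-1}c)=\{\varphi^{-1}(\overline{\delta})\}.\]
In particular, $\psi c$ and $\psi^{-1}c$ cut $Y_0$, and so $c$ cuts $Y_1$. This proves the lemma for $j=0$. The general case follows by applying $\psi^j$.
\end{proof}

The next lemma is the usual way of ordering a chain of subsurfaces by means of the Behrstock inequality. Compare \cite{CLM}.

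\begin{lemma}\label{order}
Suppose that $D>2B$, and let $\alpha$ be a multicurve that cuts $Y_i$.
\begin{enumerate}
\item If $d_{Y_i}(\alpha,\partial Y_{i+1})>B$, then for all $j>i$ the multicurve $\alpha$ cuts $Y_j$ and $d_{Y_j}(\alpha,\partial Y_{j-1})\leq B$.
\item If $d_{Y_i}(\alpha,\partial Y_{i-1})>B$, then for all $j<i$ the multicurve $\alpha$ cuts $Y_j$ and $d_{Y_j}(\alpha,\partial Y_{j+1})\leq B$.
\end{enumerate}
At least one of these two hypotheses holds.
\end{lemma}

\begin{proof}
The last sentence follows from lemma \ref{adjacent} and the triangle inequality. Under the hypothesis of (1), theorem \ref{proj}(c) shows that $\alpha$ cuts $Y_{i+1}$ and that $d_{Y_{i+1}}(\alpha,\partial Y_i)\leq B$. By lemma \ref{adjacent},
\[d_{Y_{i+1}}(\alpha,\partial Y_{i+2})\geq D-B>B.\]
So the hypothesis also holds at $i+1$, and (1) follows by induction. The proof of (2) is symmetric.
\end{proof}

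\begin{proposition}\label{lower}
If $D\geq4B+M_0$, then $\psi$ is pseudo-Anosov on $\Sigma$ and
\[\vol(N_\psi)\geq\frac{D}{2e_0\kappa}.\]
\end{proposition}

\begin{proof}
By lemma \ref{adjacent}, the multicurve $\partial Y_0$ satisfies the hypothesis of lemma \ref{order}(1) at $i=1$ and that of lemma \ref{order}(2) at $i=-1$. So it cuts $Y_j$ for every $j\neq0$. It follows that the $Y_j$ are pairwise non-isotopic.

Let $P$ be a pants decomposition of $\Sigma$ containing $\partial Y_0$. It satisfies the same two hypotheses. Using theorem \ref{proj}(a) for $j=\pm1$ and lemma \ref{order} for the other values of $j$, we obtain
\begin{equation}\label{Pbounds}
d_{Y_j}(P,\partial Y_{j-1})\leq B\quad(j\geq1),\qquad d_{Y_j}(P,\partial Y_{j+1})\leq B\quad(j\leq-1).
\end{equation}

Suppose that $\psi^k$ fixes a curve $\alpha$ for some $k\geq1$. Either $\alpha$ cuts $Y_0$, or it is a component of $\partial Y_0$ and cuts $Y_1$. So one of the hypotheses of lemma \ref{order} holds for $\alpha$ at some index $i$. Suppose it is the first. Since $\alpha$ is fixed by $\psi^k$, that hypothesis holds at every index congruent to $i$ modulo $k$. Consequently $\alpha$ cuts $Y_j$, with $d_{Y_j}(\alpha,\partial Y_{j-1})\leq B$, for all $j\in\Z$. Let $Q$ be a pants decomposition containing $\alpha$. By \eqref{Pbounds} and lemma \ref{adjacent},
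\[d_{Y_j}(Q,P)\geq d_{Y_j}(\alpha,P)\geq D-2B\geq M_0\qquad\text{for all }j\leq-1.\]
This contradicts the finiteness of the sum in theorem \ref{MM}. The second hypothesis leads to the same contradiction with $j\geq1$. Hence $\psi$ is pseudo-Anosov.

Now let $1\leq j\leq k-1$. Applying $\psi^k$ to the second inequality in \eqref{Pbounds} gives $d_{Y_j}(\psi^kP,\partial Y_{j+1})\leq B$. Together with the first inequality and lemma \ref{adjacent}, this yields $d_{Y_j}(P,\psi^kP)\geq D-2B\geq M_0$. By theorem \ref{MM},
\[(k-1)(D-2B)\leq e_0\,\dP(P,\psi^kP)+e_1.\]
Divide by $k$ and use \eqref{stable} to get $\tP(\psi)\geq(D-2B)/e_0\geq D/(2e_0)$. Theorem \ref{brock} completes the proof.
\end{proof}

\subsection{Choosing the arc}
We now make the following choices, once for each $g$.
\begin{itemize}
\item Let $\gamma_0=\gamma$ be the spanning arc of proposition \ref{realize}. Let $\gamma_1$ be its image under the twist about a curve that crosses it once and is nonzero in $H_1(S,\partial S)$. Orient both arcs from the first boundary component to the second. Their classes in $H_1(S,\partial S)$ are then distinct.
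\item Let $\beta_0=\overline{\gamma_0}$ and $\beta_1=\overline{\gamma_1}$.
\item Let $\beta'$ be an image of $\beta_0$ under a mapping class, with $d_S(\beta_0,\beta')\geq3$, and set $F=T_{\beta_0}T_{\beta'}^{-1}$. This is pseudo-Anosov on $S$.
\item Let $S'$ be the page obtained by stabilizing along $\gamma$. For $i=0,1$, let $P_i$ be a pants decomposition of $S'$ containing $\beta_i$.
\end{itemize}
The curves $\beta_0$, $\beta_1$, and $\beta'$ are null-homologous. So $T_{\beta_0}$, $T_{\beta_1}$, and $F$ act trivially on $H_1(S')$.

\begin{lemma}\label{moved}
If $(S,\varphi)$ is an open book for an integer homology sphere, then $\varphi(\beta_i)$ crosses $\beta_i$ for at least one $i\in\{0,1\}$.
\end{lemma}

\begin{proof}
Each of $\beta_i$ and $\varphi(\beta_i)$ cuts off a pair of pants containing $\partial S$. If the two curves are disjoint, then one of these pairs of pants contains the other, so $\varphi(\beta_i)=\beta_i$. In that case $\varphi(\gamma_i)$ and $\gamma_i$ are spanning arcs in the same pair of pants, and they differ by twisting about the components of $\partial S$. Thus $\var[\gamma_i]$ lies in the cyclic subgroup of $H_1(S)$ generated by a boundary component.

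Suppose this happens for both values of $i$. The variation is injective, so $[\gamma_0]$ and $[\gamma_1]$ are linearly dependent. They also have the same nonzero image in $H_0(\partial S)$, so they are equal. This contradicts the choice of $\gamma_1$.
\end{proof}

\begin{lemma}\label{displace}
Let $\varphi\in\Mod(S)$, and let $\beta$ be a curve that crosses $\varphi(\beta)$. Let $\alpha$ be a curve that crosses $\beta$, and put $\alpha_k=T_\beta^k(\alpha)$. For all sufficiently large $k$,
\[d_S\big(\alpha_k,\varphi(\alpha_k)\big)\geq d_S(\alpha,\beta)-1.\]
\end{lemma}

\begin{proof}
Both $\varphi(\beta)$ and $\varphi^{-1}(\beta)$ cross $\beta$. So for large $k$ we have
\[d_\beta\big(\alpha_k,\varphi(\beta)\big)>2B,\qquad d_\beta\big(\alpha_k,\varphi^{-1}(\beta)\big)>B.\]
Applying $\varphi$ to the second inequality gives $d_{\varphi(\beta)}(\varphi(\alpha_k),\beta)>B$. By theorem \ref{proj}(c), the curve $\varphi(\alpha_k)$ crosses $\beta$ and $d_\beta(\varphi(\alpha_k),\varphi(\beta))\leq B$. Combining this with the first inequality gives $d_\beta(\alpha_k,\varphi(\alpha_k))>B$.

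By theorem \ref{proj}(b), a geodesic from $\alpha_k$ to $\varphi(\alpha_k)$ passes within distance one of $\beta$. Its length is therefore at least $d_S(\alpha_k,\beta)-1=d_S(\alpha,\beta)-1$.
\end{proof}

For $\varphi\in\Mod(S)$, define
\[L(\varphi)=\max_{i=0,1}\dP(P_i,\varphi P_i).\]
This is the only quantity through which $\varphi$ enters our volume bounds.

\begin{proposition}\label{family}
There are constants $n_0$ and $C\geq1$, depending only on $g$, with the following property. Let $(S,\varphi)$ be an open book for an integer homology sphere $M$, and let $K_0$ be the binding of its stabilization along $\gamma$ with sign $\varepsilon$. For every $n\geq n_0$ there is a stabilization of $(S,\varphi)$ with sign $\varepsilon$ whose binding $K_n$ has the Seifert form of $K_0$. The complement of $K_n$ and the longitudinal surgery on $K_n$ are hyperbolic, and both volumes lie in the interval
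\[\big[\,n/C,\ C(n+L(\varphi))\,\big].\]
\end{proposition}

\begin{proof}
By lemma \ref{moved}, we may choose $i$ so that $\beta=\beta_i$ crosses $\varphi(\beta)$. Put $P=P_i$ and $\alpha=F^n(\overline{\gamma})$. Since $F$ is pseudo-Anosov on $S$, there is $c>0$ depending only on $g$ such that
\[d_S(\alpha,\beta)\geq cn-d_S(\beta_0,\beta_1).\]
Choose $n_0$ so that for $n\geq n_0$ the right side is at least $1+cn/2$, and $cn/2\geq4B+M_0+1$. In particular, $\alpha$ crosses $\beta$. Take $k$ large enough for lemma \ref{displace}, and define
\[G=T_\beta^kF^n,\qquad\delta=G(\gamma).\]
Let $K_n\subseteq M$ be the binding of the stabilization along $\delta$ with sign $\varepsilon$. As $G$ fixes $\partial S$ pointwise, the page is again $S'$ and $\delta'=G(\gamma')$. The monodromy is
\[\psi=G\,T_{\gamma'}^{\varepsilon}\,G^{-1}\varphi.\]
Since $G$ acts trivially on $H_1(S')$, the maps $\psi$ and $T_{\gamma'}^\varepsilon\varphi$ have the same action on $H_1(S')$. By \eqref{seifert}, the knots $K_n$ and $K_0$ have the same Seifert form.

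We have $\overline{\delta}=T_\beta^k(\alpha)$, so lemma \ref{displace} gives $d_S(\overline{\delta},\varphi(\overline{\delta}))\geq cn/2$. By proposition \ref{lower}, the complement of $K_n$ and the longitudinal surgery are hyperbolic, each with volume at least $cn/(4e_0\kappa)$.

For the upper bound, observe that $T_\beta$ fixes $P$. Therefore, whatever the value of $k$,
\[\dP(P,G^{-1}P)=\dP(P,GP)=\dP(P,F^nP)\leq n\,\dP(P,FP).\]
It follows that
\[\tP(\psi)\leq\dP(P,\psi P)\leq2n\,\dP(P,FP)+\dP(P,T_{\gamma'}^{\varepsilon}P)+L(\varphi).\]
The two distances on the right are bounded in terms of $g$ alone. Theorem \ref{brock} now gives the upper bound on $\vol(M-K_n)$. The same bound holds for the longitudinal surgery, because volume decreases under hyperbolic Dehn filling \cite[Theorem 6.5.6]{Thurston}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of theorem \ref{seifertthm}]
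Since $K_0$ is a knot of genus $g$, the surface $S$ is homeomorphic to $S_{g-1,2}$ and the Hopf band is plumbed along a spanning arc. Any two spanning arcs are related by an orientation-preserving homeomorphism, so we may assume that this arc is $\gamma$. Let $\varphi$ be the monodromy of $S$.

Suppose that $V\geq\max\{1,n_0,L(\varphi)\}$, and apply proposition \ref{family} with $n=\lceil CV\rceil$. Both volumes associated to $K=K_n$ are at least $V$ and at most
\[C\big(CV+1+L(\varphi)\big)\leq C(C+2)V.\]
So the theorem holds for any $C_g\geq C(C+2)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}]
Given $\Delta$, let $\varphi=T_{\eta_1}^{k_1}\cdots T_{\eta_r}^{k_r}$ be the monodromy provided by proposition \ref{realize}. For each $j$, fix a pants decomposition $Q_j$ of $S'$ that is preserved by $T_{\eta_j}$. Then $\dP(P_i,T_{\eta_j}^kP_i)\leq2\dP(P_i,Q_j)$ for every $k\in\Z$. Hence
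\[L(\varphi)\leq L_g=\max_{i=0,1}\ \sum_{j=1}^r2\,\dP(P_i,Q_j),\]
and $L_g$ does not depend on $\Delta$.

Set $C_g=\max\{n_0,L_g,C(C+2)\}$. The preceding proof applies to every $V\geq C_g$. It produces a hyperbolic fibered knot for which both volumes lie between $V$ and $C_gV$. This knot has the Seifert form of the knot in proposition \ref{realize}, and so its Alexander polynomial is $\Delta$.
\end{proof}

\begin{proof}[Proof of corollary \ref{positive}]
The fiber of a positive braid knot is obtained from a disk by repeatedly plumbing positive Hopf bands \cite{Stallings}. Apply theorem \ref{seifertthm} to the last band. The new fibers are again iterated plumbings of positive Hopf bands, so their boundaries are strongly quasipositive by \cite{Rudolph}.
\end{proof}

\end{document}
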